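\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}_{CM}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

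\title[Sharp Cameron--Martin estimates on nilpotent groups]
{Sharp Cameron--Martin estimates for elliptic and subelliptic heat kernel
measures on abstract nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Brownian motion on an infinite-dimensional nilpotent Lie group with
Hilbert--Schmidt bracket, driven by a closed subspace of finite codimension in
the Cameron--Martin space. The step is arbitrary and the commutator may be
infinite-dimensional. We prove that the heat kernel measure is quasi-invariant
and that the Radon--Nikodym derivatives satisfy Gaussian $L^p$ bounds in the
horizontal distance. Up to a prefactor, the constant in the exponent may be taken
arbitrarily close to that of the flat Cameron--Martin theorem, and this is
optimal. The result removes the ellipticity hypothesis from a theorem of Melcher,
and removes the curvature from the leading term of her estimate.
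\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a Gaussian measure of variance $t$ is translated by a Cameron--Martin vector
$h$, the $L^p$ norm of the resulting density is exactly
$\exp((p-1)|h|^2/2t)$. Estimates of this shape are known for heat kernel measures
on several classes of infinite-dimensional groups
\cite{DG08,DG09,M09,BGM,M21}. Their proofs rest on curvature bounds. This
restricts the kind of degeneracy allowed in the noise, and it produces a constant
larger than the flat one. The aim of this paper is to show that, on the abstract
nilpotent Lie groups of \cite{M21}, the flat constant is asymptotically correct,
and remains so when any finite number of directions is removed from the noise.

\subsection{Main results}

Following \cite{M21}, an \emph{abstract nilpotent Lie algebra} is an abstract
Wiener space $(\g,\gc,\mu)$ together with a nilpotent Lie bracket on $\gc$ which
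is Hilbert--Schmidt as a map $\gc\otimes\gc\to\gc$. We write $r$ for the step and
$|\cdot|$ for the norm of $\gc$. The Baker--Campbell--Hausdorff formula makes
$\gc$ a group $G_{CM}$ with identity $\e=0$. It acts measurably on $G=\g$ by left
and right translations $L_h$ and $R_h$.

Let $H\subset\gc$ be a closed subspace with orthogonal projection $\pi_H$, and
let $B$ be Brownian motion on $\g$. The \emph{heat kernel measure} $\nu_t$ is the
law at time $t$ of the solution of the Stratonovich equation
\[ \delta g_t=L_{g_t*}\,\delta(\pi_HB_t),\qquad g_0=\e; \]
see Section \ref{s.bm}. The \emph{horizontal distance} $d_H(\e,h)$ is the infimum
of $\|\phi\|_{L^2([0,1],H)}$ over the controls $\phi$ for which the solution of
$\dot x=L_{x*}\phi$, $x_0=\e$, ends at $h$. For $H=\gc$ these are the heat kernel
measure and the Riemannian distance of \cite{M21}.

\begin{thm}\label{t.main}
Let $(\g,\gc,\mu)$ be an abstract nilpotent Lie algebra, and let $H\subset\gc$ be
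a closed subspace of finite codimension. If $t>0$ and $d_H(\e,h)<\infty$, then
$\nu_t\circ L_h^{-1}$ and $\nu_t\circ R_h^{-1}$ are equivalent to $\nu_t$. Let
$J_t(h,\cdot)$ denote either Radon--Nikodym derivative. The following hold for
all such $h$ and all $p\in[1,\infty)$.
\begin{enumerate}
\item[(i)] There is a non-increasing function $\omega$, depending only on $\gc$
and $H$, with $\sup_{t\le1}t\omega(t)<\infty$ and
$\lim_{t\to\infty}\omega(t)=0$, such that
\[ \|J_t(h,\cdot)\|_{L^p(\nu_t)}\le\exp\big(\omega(t)(p-1)\,d_H(\e,h)^2\big). \]
\item[(ii)] For every $\eta>0$ and $T<\infty$ there is $C=C(\gc,H,\eta,T)$ such
that, for all $t\le T$,
\[ \|J_t(h,\cdot)\|_{L^p(\nu_t)}\le
C^{1/p}\exp\Big((1+\eta)\frac{p-1}{2t}\,d_H(\e,h)^2\Big). \]
\end{enumerate}
If the Lie algebra generated by $H$ is dense in $\gc$, then $d_H(\e,h)<\infty$
for every $h\in G_{CM}$.
\end{thm}

The exponent in (ii) cannot be lowered, and the hypothesis on the codimension
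cannot be dropped.

\begin{prop}\label{p.opt}
\begin{enumerate}
\item[(i)] In Theorem \ref{t.main}, suppose that $H$ generates a dense subalgebra
of $\gc\ne\{0\}$. Then there is a unit vector $a\in H$ such that, for all
$\theta\in\R$, $t>0$ and $p\ge1$, we have $d_H(\e,\theta a)=|\theta|$ and
\[ \|J_t(\theta a,\cdot)\|_{L^p(\nu_t)}\ge\exp\Big(\frac{p-1}{2t}\,\theta^2\Big). \]
\item[(ii)] There are an abstract nilpotent Lie algebra of step two, a closed
subspace $H$ generating a dense subalgebra, and $h\in H$, such that $\nu_1$ and
$\nu_1\circ L_h^{-1}$ are mutually singular.
\end{enumerate}
\end{prop}

\subsection{Discussion}

Theorem 1.1 of Melcher \cite{M21}, which extends \cite{DG08} and \cite{M09},
treats the case $H=\gc$. It gives the bound in (i) with $c(k_0t)/2t$ in place of
$\omega(t)$, where $c(s)=s/(e^s-1)$ and
$k_0=-\frac12\sup_{|x|=1}\|\ad_x\|_{HS}^2$ is a lower bound for the Ricci
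curvature. On a non-abelian group $c(k_0t)>1$, and $c(k_0t)/2t\to|k_0|/2$ as
$t\to\infty$. Theorem \ref{t.main} therefore improves on that estimate even in
the elliptic case. Part (ii) replaces $c(k_0t)$ by $1+\eta$. Part (i) implies
that $J_t(h,\cdot)-1$ tends to $0$ in $L^p(\nu_t)$ norm as $t\to\infty$, for
every $p<\infty$. For these groups, this answers Pickrell's question on
asymptotic invariance \cite[Section 3]{Pi}.

For degenerate noise, Baudoin, Gordina and Melcher \cite{BGM} obtained Gaussian
$L^p$ bounds on Heisenberg-like groups, which have step two and
finite-dimensional commutator. Driver, Eldredge and Melcher \cite{DEM} proved
smoothness in the same setting, and asked in their final section about
infinite-dimensional centers and about step three or more. The thesis of Phillips
\cite{Ph} studies quasi-invariance for Heisenberg-like groups with infinitely
many vertical directions, a situation our theorem does not cover. In finite
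dimensions, Baudoin and Yang \cite{BY} recently proved Wang's Harnack inequality
on all Carnot groups, with a constant depending on the homogeneous dimension. We
do not use their result.

The constants in Theorem \ref{t.main} come from a compactness argument and are
not explicit, so for $H=\gc$ the bound of \cite{M21} may be better at moderate
values of the parameters. Some prefactor in (ii) is necessary: on the Heisenberg
group the optimal reverse Poincar\'e constant is twice the Euclidean one
\cite{BB16}, which excludes $C=1$ when $\eta<1$. We do not know whether (ii)
holds with $\eta=0$.

Here is the idea of the proof. Tilting Brownian motion by a function $f$ of its
endpoint gives it the drift $v=\nabla\ell$, where $\ell=\log P_{t-s}f$. The
relative entropy is the mean of $\frac12\int|v|^2\,ds$. So the flat constant
follows if the mean of $|v|^2$ does not decrease in time, to leading order. In
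place of a curvature bound we use that the mean of $|v|^2+\Delta\ell$ is exactly
conserved. This is the quantity behind the estimates of Li and Yau \cite{LY}, and
the difficulty is that $\Delta\ell$ is a trace over an unbounded number of
directions. We split these into a fixed finite set, handled by a blow-up argument
and a Liouville theorem, and a tail on which the bracket is small. An algebraic
lemma places the tail in an ideal where the noise has step at most two.

\section{Brownian motion with degenerate noise}\label{s.bm}

\subsection{The heat kernel measure and the group actions}

For a self-adjoint contraction $D$ of finite rank on $\gc$, let $g^D$ solve
$\delta g=L_{g*}\delta(DB)$, $g_0=\e$. This process lives in the
finite-dimensional group generated by the range of $D$. The following is the
construction of \cite[Section 4]{M21}, in the form we need.

\begin{prop}\label{p.bm}
Write $g^D_t=DB_t+Z^D_t$. For $p,T<\infty$ there is $C$, independent of $D$, such
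that for $t\le T$
\begin{equation}\label{e.mom}
\|Z^D_t\|_{L^p}\le Ct,\qquad
\big\|\,\|\ad_{DB_t}\|_{HS}+\|\Ad_{g^D_t}^{\pm1}-I\|_{HS}\big\|_{L^p}\le C\sqrt t.
\end{equation}
If $D\to\pi_H$ strongly along a sequence, then $Z^D_t$ converges in $L^2$ to a
$\gc$-valued random variable $Z_t$ which does not depend on the sequence.
\end{prop}

\begin{proof}
By the Chen--Strichartz formula \cite{St,BA}, $Z^D_t$ is a linear combination of
iterated Stratonovich integrals of brackets of lengths $j=2,\dots,r$. Convert
these to It\^o integrals. Each resulting kernel is a scalar polynomial in the
time variables multiplied by a tensor. The tensor is obtained from $j-1$ copies
of the bracket, with $D$ applied in the slots occupied by the noise, by
contracting pairs of indices. A contraction within one copy gives zero by
antisymmetry. If all contractions join distinct copies, we merge two factors at a
time, and Cauchy--Schwarz bounds the Hilbert--Schmidt norm of the result by the
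product of the norms of the factors. So the terms of length $j$ have $L^2$ norm
at most $Ct^{j/2}$. They converge as $D\to\pi_H$, because each factor converges
in Hilbert--Schmidt norm. Also
$\E\|\ad_{DB_t}\|_{HS}^2\le t\|[\cdot,\cdot]\|_{HS}^2$. All $L^p$ norms are
equivalent on a finite sum of Wiener chaoses, and $\Ad_x=e^{\ad_x}$ is a
polynomial in $\ad_x$, so \eqref{e.mom} follows.
\end{proof}

\begin{defn}
We set $g_t=\pi_HB_t+Z_t$ and $\nu_t=\mathrm{Law}(g_t)$.
\end{defn}

To define the actions, choose finite rank orthogonal projections $\Pi_k\uparrow I$
which extend continuously to $\g$ and satisfy
$\sum_k\|\ad\circ(I-\Pi_k)\|_{HS}^2<\infty$. The set $\g_0$ of $x\in\g$ for which
$\ad_x:=\lim_k\ad_{\Pi_kx}$ exists in Hilbert--Schmidt norm is a Borel subspace.
It contains $\gc$ and, almost surely, $\pi_HB_t$, so $\nu_t(\g_0)=1$. For
$h,x\in\gc$, each of $h\cdot x-x$ and $x\cdot h-x$ is a polynomial in $\ad_x$ and
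$\ad_h$ applied to $h$. The same formulas define $L_h$ and $R_h$ on $\g_0$, and
these are group actions by continuity. Off $\g_0$ we let them be the identity.

\subsection{An ideal of finite codimension}

From here until Section \ref{s.opt}, $H$ has finite codimension.

\begin{lem}\label{l.ideal}
There is a closed ideal $\fa\subset\gc$ of finite codimension such that
$H_1:=H\cap\fa$ satisfies $\fa=H_1+\mathrm{span}[H_1,H_1]$.
\end{lem}

\begin{proof}
Among the closed ideals of finite codimension, choose $\fa$ minimizing
$\dim\fa/(\fa\cap H)$. The subspace $H_1+\mathrm{span}[H_1,H_1]$ is closed, since
it contains $H_1$. If it is not all of $\fa$, some $\lambda\in\gc^*$ vanishes on
it but not on $\fa$. Write $x\lambda=-\lambda\circ\ad_x$ for the coadjoint
action. The map $x\mapsto x\lambda$ sends $H_1$ into the annihilator of $H_1$,
which is finite-dimensional. Its kernel $\mathfrak r$ therefore has finite
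codimension.

Let $W_j$ be the span of all $x_1\cdots x_i\lambda$ with $0\le i\le j$. Modulo
$W_{j-1}$, the expression $x_1\cdots x_j\lambda$ is symmetric in
$x_1,\dots,x_j$, and so vanishes if one of them lies in $\mathfrak r$. Hence each
$W_j$ is finite-dimensional. By nilpotence $W_r$ is invariant, so the
intersection $\fa'$ of its annihilator with $\fa$ is a closed ideal of finite
codimension. But $\fa'/(\fa'\cap H)$ embeds in the kernel of $\lambda$ on
$\fa/H_1$, which contradicts minimality.
\end{proof}

\begin{notation}\label{n.approx}
Fix such an ideal, and let $\cZ=\fa\ominus H_1$, a finite-dimensional space. Fix
a finite orthonormal set $\cB\subset H_1$ with
$\fa=H_1+\mathrm{span}[\cB,\cB]$. Fix non-zero finite-dimensional subalgebras
$\g_1\subset\g_2\subset\cdots$ with dense union and
$\g_1\supset H_1^\perp\cup\cB$. Let $G_n$ be the corresponding groups and $\pi_n$
the orthogonal projections onto them. Put
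\[ D_n=\pi_n\pi_H+n^{-1}(I-\pi_H),\qquad g^n=g^{D_n}. \]
\end{notation}

The projections $\pi_n$ commute with $\pi_H$, and $g^n$ is an \emph{elliptic}
Brownian motion on $G_n$. We have $D_nB_t\to\pi_HB_t$ in $\g$ and
$\ad_{D_nB_t}\to\ad_{\pi_HB_t}$ in Hilbert--Schmidt norm, both in $L^2$. With
Proposition \ref{p.bm} this gives
\begin{equation}\label{e.conv}
h_n\cdot g^n_t\to h\cdot g_t\ \text{ in probability in $\g$, whenever $h_n\to h$ in $\gc$.}
\end{equation}

\section{Estimates on the approximating groups}\label{s.est}

From here through Section \ref{s.sub} we work on $G_n$ and write $g_s$ for
$g^n_s$. Constants $C,c>0$ may depend on $\gc$, $H$ and the choices in Notation
\ref{n.approx}. They never depend on $n$.

Let $\{e_i\}$ be the basis of $\g_n$ formed by $n^{-1}$ times an orthonormal
basis of $H^\perp$, an orthonormal basis of $H\ominus H_1$, and an orthonormal
basis of $\g_n\cap H_1$ containing $\cB$. These \emph{generators} are orthogonal
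and have norm at most one, and $D_nB=\sum_iB^ie_i$ with independent standard
Brownian motions $B^i$. Write $\tilde w$ for the left-invariant vector field of
$w\in\g_n$, and set
\[ X_i=\tilde e_i,\qquad \nabla=(X_i)_i,\qquad L=\tfrac12\sum_iX_i^2,\qquad
P_tF(x)=\E F(xg_t). \]
Tensors are always given the Euclidean norm. Let $\mathcal C$ be the space of
smooth functions that are bounded together with all their left-invariant
derivatives. It is preserved by $P_t$. Let $\mathcal C_+$ consist of its elements
with positive infimum.

For $F\in\mathcal C$, define $\nabla_\fa F$, with values in
$\g_n\cap\fa=(\g_n\cap H_1)\oplus\cZ$, by
$\langle\nabla_\fa F,w\rangle=\tilde wF$ for $w\in\g_n\cap\fa$. Let $\nabla_1F$
be its $H_1$ component, so that $|\nabla_1F|\le|\nabla F|$. By the choice of
$\cB$,
\begin{equation}\label{e.step2}
|\nabla_\fa F|\le C|\nabla_1F|+C\sum_{e_j\in\cB}|X_j\nabla_1F|.
\end{equation}
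Moreover
$[L,\tilde w]=\sum_i\big(X_i[X_i,\tilde w]-\frac12[X_i,[X_i,\tilde w]]\big)$.
Since $\fa$ is an ideal and the bracket is Hilbert--Schmidt,
\begin{equation}\label{e.comm}
|L\nabla_\fa F-\nabla_\fa LF|\le C\big(|\nabla\nabla_\fa F|+|\nabla_\fa F|\big).
\end{equation}

Let $p_t$ be the density of $g_t$. It is a positive Schwartz function, invariant
under inversion \cite{VSC}. The \emph{score} is the centered random vector
$\Sigma_t=(\nabla\log p_t)(g_t)$. The vector
$\hat\Sigma_t=(\nabla\log p_t)(g_t^{-1})$ has the same law. Differentiating the
convolutions that define $P_tF$ and $p_t$ gives, for $0<\tau\le t$,
\begin{equation}\label{e.score}
\nabla P_tF(x)=\E[F(xg_t)\hat\Sigma_t],\qquad
\Sigma_t=\E\big[(\nabla\log p_\tau)(g_{t-\tau}^{-1}g_t)\,\big|\,g_t\big].
\end{equation}
In particular $\E e^{\langle a,\Sigma_t\rangle}$ is non-increasing in $t$.

\begin{notation}\label{n.M}
Let $M(t)$ be the least $M\ge1$ such that
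$\E e^{\langle a,\Sigma_s\rangle}\le e^{M|a|^2/2s}$ for all $a$ and all $s\le t$.
\end{notation}

For each $n$ this number is finite. Indeed, $2L$ is the Laplacian of a complete
Riemannian manifold with Ricci curvature at least $-K_n$ for some $K_n>0$. The
reverse logarithmic Sobolev inequality \cite[Theorem 5.5.2]{BGL} then reads
\[ |\nabla\log P_sf|^2\le\frac{2K_n}{1-e^{-K_ns}}
\Big(\frac{P_s(f\log f)}{P_sf}-\log P_sf\Big), \]
and by \eqref{e.score} and the variational formula for entropy this is such a
bound on the Laplace transform. Monotonicity in time gives
\begin{equation}\label{e.double}
M(t')\le(t'/t)M(t)\qquad\text{for }t'\ge t.
\end{equation}
Our main task is to bound $M(t)$ independently of $n$.

\subsection{Fourth moments of the score}

The first lemma is an $L^{4/3}$ version of the interpolation argument of
\cite{BB12,BGM}.

\begin{lem}\label{l.lin}
For $t\le1$ and $F\in\mathcal C$,
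\[ \sqrt t\,|\nabla_1P_tF|+t\,|\nabla_\fa P_tF|\le C\big(P_t|F|^{4/3}\big)^{3/4}. \]
\end{lem}

\begin{proof}
Fix $x$. For a vector-valued function $w(s,\cdot)$, let $N(w)$ be the $L^{4/3}$
norm of $w(s,xg_s)$. Where $w\ne0$,
\[ (\partial_s+L)|w|^{4/3}\ge\tfrac29|w|^{-2/3}|\nabla w|^2
-\tfrac43|w|^{1/3}|(\partial_s+L)w|. \]
H\"older's inequality gives
$N(\nabla w)^2\le N(w)^{2/3}\,\E[|w|^{-2/3}|\nabla w|^2]$, and hence
\[ \big(N(w)^2\big)'\ge\tfrac13N(\nabla w)^2-2N(w)N((\partial_s+L)w). \]
For general $w$ this holds in the sense of distributions: append a constant
coordinate to $w$ and let it tend to zero.

Let $u=P_{t-s}F$, and let $N_0,\dots,N_3$ be the norms of $u$, $\nabla_1u$,
$\nabla_\fa u$ and $\nabla\nabla_\fa u$. By \eqref{e.step2} and \eqref{e.comm},
\[ (N_0^2)'\ge\tfrac13N_1^2,\qquad (N_1^2)'\ge cN_2^2-CN_1^2-CN_1N_3,\qquad
(N_2^2)'\ge\tfrac16N_3^2-CN_2^2. \]
If we take first $c_1$ small and then $C_1$ large, the function
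$C_1N_0^2+(t-s)N_1^2+c_1(t-s)^2N_2^2$ is non-decreasing. Compare its values at
$s=0$ and $s=t$.
\end{proof}

For $l\le n$, a \emph{splitting at level $l$} is a choice of generators in which
the \emph{near} generators $e_i$, $i\in\cS$, span $\g_l$. The remaining
\emph{far} generators $e_j$, $j\in\cJ$, are then an orthonormal basis of
$\g_n\ominus\g_l\subset H_1$. Neither $L$ nor $|\nabla F|$ depends on this
choice. Put $m=|\cS|$.

Let $\F$ be the free nilpotent group of step $r$ on generators $\mathsf e_i$,
$i\in\cS$, and identify their span with $\R^m$. Given $\tau>0$, let
$\beta_s=\tau^{-1/2}(B^i_{\tau s})_{i\in\cS}$, and let $\gamma$ be the Brownian
motion on $\F$ driven by $\beta$. Let $\iota:\F\to G_n$ be the homomorphism with
$\iota\mathsf e_i=\sqrt\tau e_i$. Then $\iota\gamma_s$ is the process driven by
the near generators alone, at time $\tau s$. It agrees with $g_{\tau s}$ modulo
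$\fa$.

By Malliavin's form of H\"ormander's theorem \cite[Section 2.3]{Nu}, the matrix
$\int_0^1\sum_i(\Ad_{\gamma_s}\mathsf e_i)^{\otimes2}ds$ has an inverse in every
$L^p$, $p<\infty$. Hence there are Malliavin smooth functionals $\chi^i$ of
$\beta|_{[0,1]}$, with values in $L^2([0,1],\R^m)$, such that
$\int_0^1\Ad_{\gamma_s}\chi^i_s\,ds=\mathsf e_i$. These are the lifts used in
\cite{DM,M08}. For a Malliavin smooth functional $\Phi$ of $\beta|_{[0,1]}$, let
$\mathsf T_i\Phi$ be the Skorokhod integral of $\Phi\chi^i$, which is again
smooth.

\begin{lem}\label{l.weight}
There is $C=C(l,T,\Phi)$ such that for $\tau\le T$, $i\in\cS$ and
$F\in\mathcal C$,
\[ \Big|X_i\,\E[\Phi F(xg_\tau)]-\tau^{-1/2}\E[(\mathsf T_i\Phi)F(xg_\tau)]\Big|
\le C\sqrt\tau\,\big(P_\tau|\nabla_\fa F|^{4/3}(x)\big)^{3/4}. \]
On $\F$ one has
$\tilde{\mathsf e}_i\E[\Phi U(x\gamma_1)]=\E[(\mathsf T_i\Phi)U(x\gamma_1)]$,
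if $U$ is smooth and it and its derivatives grow at most exponentially in the
horizontal distance.
\end{lem}

\begin{proof}
Perturb $\beta$ in the direction $\int_0^\cdot\chi^i$. The derivative of
$\gamma_1$, right-translated to the identity, is
$\int_0^1\Ad_{\gamma_s}\chi^i_s\,ds=\mathsf e_i$. Gaussian integration by parts
gives the statement on $\F$. The corresponding derivative of $g_\tau$ is
$\sqrt\tau(e_i+w)$, where
\[ w=\int_0^1(\Ad_{g_{\tau s}}-\Ad_{\iota\gamma_s})\sum_{k\in\cS}(\chi^i_s)_ke_k\,ds
\in\fa. \]
So the difference to be estimated equals
$-\E[\Phi\langle\Ad_{g_\tau}^{-1}w,\nabla_\fa F(xg_\tau)\rangle]$. By
\eqref{e.mom}, the $L^4$ norm of $\Phi\,\Ad_{g_\tau}^{-1}w$ is at most
$C\sqrt\tau$.
\end{proof}

\begin{cor}\label{c.four}
For $t\le1$ and all $a$, $\|\langle a,\Sigma_t\rangle\|_{L^4}\le C|a|/\sqrt t$.
\end{cor}

\begin{proof}
By \eqref{e.score} and duality, it suffices to bound $\sqrt t\,|\nabla P_tF|$ by
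$C(P_t|F|^{4/3})^{3/4}$. Split at level $1$. Lemma \ref{l.lin} controls the far
part of the gradient. For the near part, apply Lemma \ref{l.weight} to
$P_{t/2}F$ with $\Phi=1$ and $\tau=t/2$, and bound the error by Lemma
\ref{l.lin}.
\end{proof}

\subsection{The tilted process}

Let $f\in\mathcal C_+$ and $t_*>0$. For $s\in[0,t_*]$ put
\[ u=P_{t_*-s}f,\qquad \ell=\log u,\qquad v=\nabla\ell,\qquad
\xi=\nabla_\fa\ell=y+\zeta, \]
where $y\in H_1$ and $\zeta\in\cZ$. Fix $x\in G_n$. The process
$\rho_s=u(s,xg_s)/u(0,x)$ is the exponential martingale of $\int v\cdot dB$.
Under the tilted measure, $(B^i)$ is a Brownian motion with drift $v$. For $\psi$
evaluated at $(s,xg_s)$, and possibly involving $\Sigma=\Sigma_s$, we write
\[ \Q_s[\psi]=\E[\rho_s\psi],\qquad \|\psi\|_s=\Q_s[|\psi|^2]^{1/2}. \]
Let $\cD=\partial_s+L+\sum_iv_iX_i$, so that
$\cD\psi=(\partial_s+L)(u\psi)/u$. For smooth $\psi$, bounded together with its
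derivatives,
\begin{equation}\label{e.ibp}
\frac d{ds}\Q_s[\psi]=\Q_s[\cD\psi],\qquad
\Q_s[(X_i+v_i)\psi]=-\Q_s[\Sigma_i\psi].
\end{equation}
Since $\partial_s\ell+L\ell+\frac12|v|^2=0$, we have $\cD\ell=\frac12|v|^2$ and
$\cD\partial_s\ell=0$. Thus, with $\osc=\sup-\inf$,
\begin{gather}
\E[\rho_s\log\rho_s]=\tfrac12\int_0^s\|v\|_{s'}^2\,ds'\le\osc\log f,\label{e.ent}\\
\Q_s\Big[|v|^2+\sum_iX_i^2\ell\Big]\ \text{ does not depend on }s.\label{e.cons}
\end{gather}

For the rest of this section we assume that $|v|\le\Lambda$ on all of $G_n$ at
the times in question, where $\Lambda\ge1$. Then $\rho_{s'}/\rho_s$ has second
moment at most $e^{\Lambda^2(s'-s)}$, conditionally on the past at time $s$.
Applying \eqref{e.comm} to $u$ gives
\begin{equation}\label{e.xi}
|\cD\xi|\le C(|\nabla\xi|+\Lambda|\xi|),\qquad
\frac d{ds}\|\xi\|_s^2\ge\tfrac12\|\nabla\xi\|_s^2-C\Lambda\|\xi\|_s^2.
\end{equation}

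\begin{lem}\label{l.score}
Let $A$ be a linear map into a Euclidean space, and let $s\ge\Lambda^{-2}$. Then
\begin{align}
\|A\Sigma\|_s&\le C\Lambda\|A\|_{HS},\label{e.crude}\\
\|A\Sigma\|_s^2&\le2M(s)\big(\Lambda^2\|A\|_{op}^2+s^{-1}\|A\|_{HS}^2\big).\label{e.fine}
\end{align}
\end{lem}

\begin{proof}
Put $\tau=\Lambda^{-2}$ and $\Sigma'=(\nabla\log p_\tau)(g_{s-\tau}^{-1}g_s)$.
By \eqref{e.score} and Jensen's inequality,
$\|A\Sigma\|_s^2\le\E[\rho_s|A\Sigma'|^2]$. Conditioning at time $s-\tau$ and
using Cauchy--Schwarz, we bound this by $\sqrt e\,\|A\Sigma'\|_{L^4}^2$. Now
Corollary \ref{c.four} gives \eqref{e.crude}.

Let $M=M(s)$ and $\theta=s/(2M\|A\|_{op}^2)$, and let $\mathsf n$ be an
independent standard Gaussian vector. Then
\[ \E e^{\theta|A\Sigma|^2/2}=\E e^{\sqrt\theta\langle A^*\mathsf n,\Sigma\rangle}
\le\E e^{\theta M|A^*\mathsf n|^2/2s}\le e^{\theta M\|A\|_{HS}^2/s}. \]
The entropy in \eqref{e.ent} is at most $\Lambda^2s/2$. So the entropy inequality
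gives
$\frac\theta2\|A\Sigma\|_s^2\le\Lambda^2s/2+\theta M\|A\|_{HS}^2/s$, which is
\eqref{e.fine}.
\end{proof}

The next identity is arranged so that no second derivative along $\cZ$ appears.

\begin{lem}\label{l.second}
Let $e_j\in H_1$ be a generator. Put $\eps_j=\|\ad_{e_j}\|_{HS}$ and
$w_j=\sum_i\Sigma_i[e_i,e_j]$. Then for $s>0$
\begin{equation}\label{e.second}
\frac d{ds}\Q_s[X_j^2\ell]=\Q_s\big[-|X_jv|^2-2\langle X_jy,w_j\rangle
+\langle\xi,[e_j,w_j]\rangle+\mathsf A_j+\mathsf R_j\big],
\end{equation}
where
\begin{gather*}
\mathsf A_j=\sum_i\big\langle(v_i-\Sigma_i)X_j\zeta-(v_j+\Sigma_j)X_i\zeta,\,
[e_i,e_j]\big\rangle,\\
|\mathsf R_j|\le C\eps_j|X_j\xi|+C\eps_j^2(|\nabla\xi|+|\xi|).
\end{gather*}
\end{lem}

\begin{proof}
Let $Y_i=[X_i,X_j]$ and $T_i=[X_i,X_j^2]=2X_jY_i-[X_j,Y_i]$. Apply $X_j^2$ to the
equation for $\ell$, and use $[L,X_j^2]=\sum_i(X_iT_i-\frac12[X_i,T_i])$. This
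gives
\[ \cD X_j^2\ell=-|X_jv|^2+\sum_i\Big((X_i+v_i)T_i-Y_i^2-X_j[X_i,Y_i]
+\tfrac12[X_i,[X_j,Y_i]]\Big)\ell. \]
Write $Y_i=Y_i'+Y_i''$ according to $\fa=H_1\oplus\cZ$. Then
\[ Y_i^2=(X_iX_j-X_jX_i)Y_i''+Y_i'Y_i+[Y_i,Y_i']. \]
Take means, and use \eqref{e.ibp} to remove the outer derivative from
$(X_i+v_i)T_i\ell$, $X_iX_jY_i''\ell$ and $X_jX_iY_i''\ell$. We obtain
\eqref{e.second} with
\[ \mathsf R_j=\sum_i\Big(-Y_i'Y_i-[Y_i,Y_i']-X_j[X_i,Y_i]
+\tfrac12[X_i,[X_j,Y_i]]\Big)\ell. \]
All brackets here lie in $\fa$. The bound on $\mathsf R_j$ follows from
$\sum_i|[e_i,e_j]|^2\le\eps_j^2$ and
$|\sum_i[e_i,b_i]|^2\le C\sum_i|b_i|^2$, valid for any $b_i\in\g_n$.
\end{proof}

\begin{lem}\label{l.xi}
If $\Lambda^{-2}\le\sigma\le\Lambda^{-1}$ and $|v|\le\Lambda$ on
$[0,2\sigma]\times G_n$, then $|\xi(0,x)|\le C\Lambda/\sqrt\sigma$.
\end{lem}

\begin{proof}
For $e_j\in\cB$ we have
$|\mathsf A_j|\le C(\Lambda+|w_j|+|\Sigma_j|)|\nabla\xi|$. By \eqref{e.crude} and
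\eqref{e.second}, for $s\in[\sigma,2\sigma]$,
\[ \frac d{ds}\Q_s[X_j^2\ell]\le-\|X_jv\|_s^2+C\Lambda(\|\nabla\xi\|_s+\|\xi\|_s). \]
Let $\phi$ be the tent function of height one on $[\sigma,2\sigma]$, and put
$I=\int\phi^2\|\xi\|_s^2\,ds$. Multiply the last inequality by $\phi^2$,
integrate by parts, and use $|X_j^2\ell|\le|X_jv|$. This gives
\[ \int\phi^2\|X_jv\|_s^2\,ds\le\frac C\sigma
+C\Lambda\int\phi^2(\|\nabla\xi\|_s+\|\xi\|_s)\,ds. \]
Testing the second inequality of \eqref{e.xi} against $\phi^4$ gives
$\int\phi^4\|\nabla\xi\|_s^2\,ds\le CI/\sigma$. So the integral on the right
above is at most $C\sqrt I$. By \eqref{e.step2},
\[ I\le C(\Lambda^2\sigma+\sigma^{-1}+\Lambda\sqrt I), \]
and hence $I\le C\Lambda^2$. Finally, \eqref{e.xi} gives
$\|\xi\|_s^2\ge e^{-C\Lambda s}|\xi(0,x)|^2$, so $I\ge c\sigma|\xi(0,x)|^2$.
\end{proof}

\section{The speed of the tilted process}\label{s.speed}

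Given a splitting, write $v=(v_\cS,v_\cJ)$ and $\Delta_\cS=\sum_{i\in\cS}X_i^2$.

\subsection{The near directions}

We need a parabolic Liouville theorem. Its proof is a version of Margulis's
argument \cite{Ma}; see \cite{KPP} for related results on stratified groups. Let
$d$ be the horizontal distance on $\F$. Recall that $\gamma_k$ has a positive
density with Gaussian decay in $d$, for each $k\ge1$ \cite{VSC}.

\begin{lem}\label{l.liou}
Let $U_0,U_1,\dots$ be positive functions on $\F$ whose logarithms are
$1$-Lipschitz, with $U_k(x)=\E U_{k+1}(x\gamma_1)$. Then every $U_k$ factors
through $\F/[\F,\F]=\R^m$.
\end{lem}

\begin{proof}
We prove invariance under the layers $j=r,r-1,\dots,2$ in turn. Let $z$ lie in
layer $j$. It is central modulo the higher layers, so the functions
$U_k(\cdot\,z)$ satisfy the same recursion. Let
$\theta=\sup_{k,x}U_k(xz)/U_k(x)$, which is finite, and let $(k_i,x_i)$ be a
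maximizing sequence. By the Lipschitz bound and the recursion, a subsequence of
$U_{k_i+k}(x_i\,\cdot)/U_{k_i}(x_i)$ converges locally uniformly for each $k$.
The limits $U_k'$ satisfy the hypotheses of the lemma and are invariant under thehigher layers.

The functions $\theta U_k'-U_k'(\cdot\,z)$ are non-negative and satisfy the
recursion, and the one with $k=0$ vanishes at $\e$. Hence
$U_1'(xz)=\theta U_1'(x)$ for all $x$. It follows that
$\theta^N\le e^{d(\e,z^N)}=e^{O(N^{1/j})}$, so $\theta\le1$. The same applies to
$z^{-1}$.
\end{proof}

\begin{lem}\label{l.near}
Fix $l$ and $\eta>0$. There are $1\le R\le\Gamma_1$, independent of $n\ge l$,
with the following property for splittings at level $l$. Let
$\Lambda\ge\Gamma_1$ and $\tau=\Lambda^{-2}$. If $|v|\le\Lambda$ and
$|\xi|\le\Lambda^2/\Gamma_1$ on $[0,\Gamma_1\tau]\times G_n$, then
\[ |v_\cS(0,x)|^2-\eta\Lambda^2\le\Q_\tau\Big[\frac{\Delta_\cS u}u\Big]
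\le\frac1{R\tau}\int_0^{R\tau}\|v_\cS\|_s^2\,ds+\eta\Lambda^2. \]
\end{lem}

\begin{proof}
Fix an integer $R$ with $2\sqrt{m/R}+m/R\le\eta/2$. Consider any sequence of data
satisfying the hypotheses with $\Gamma_1\to\infty$. It suffices to show that the
conclusion holds along a subsequence.

\emph{Step 1: separating the far noise.} Let $g^\cJ$ be the process driven by the
far generators alone. It is independent of $\beta$. For a fixed integer $k\ge1$
write
\[ g_{k\tau}=g^\cJ_{k\tau}\cdot\iota\gamma_k\cdot w. \]
Then $w\in\fa$, and we claim that $\E|w|=O(\tau)$. Decompose the three processes
as in Proposition \ref{p.bm}. Their linear terms are $b+b'$, $b'$ and $b$, where
$b$ and $b'$ are the near and far noise at time $k\tau$. These cancel in the
linear part of the Baker--Campbell--Hausdorff expansion of $w$, which leaves
three $Z$-terms. The rest is a sum of terms
$\ad_{a_1}\cdots\ad_{a_i}a_0$ with $i\ge1$, where each entry is $b$, $b'$ or a
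$Z$-term. By antisymmetry we may take $a_0\ne b'$. Since $b$ has fixed dimension
$m$, the claim follows from \eqref{e.mom}.

\emph{Step 2: the limit.} Define a random function on $\F$ by
\[ \mathcal L_k(z)=\ell(k\tau,\,x\cdot g^\cJ_{k\tau}\cdot\iota z)-\ell(0,x). \]
It is $1$-Lipschitz and independent of $\beta$. By Step 1 and the bound on $\xi$,
$\log\rho_{k\tau}-\mathcal L_k(\gamma_k)\to0$ in probability. The variables
$\log\rho_{k\tau}$ are bounded in $L^2$, so the $\mathcal L_k$ are tight for
locally uniform convergence. Pass to a subsequence along which each
$\mathcal L_k$ converges in law, to $\mathcal L_k^\infty$ say, and put
$U_k(z)=\E e^{\mathcal L_k^\infty(z)}$. Since $\E\rho_{k\tau}^2\le e^k$,
\begin{equation}\label{e.lim}
\E[\Phi\rho_{k\tau}]\to\E[\Phi\,U_k(\gamma_k)]
\end{equation}
for every bounded continuous functional $\Phi$ of $\beta|_{[0,k]}$, and then for
every $\Phi\in L^2$. Taking $\Phi=1$ shows that $U_k$ is finite, and its
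logarithm is $1$-Lipschitz. Since $\rho$ is a martingale, so is $U_k(\gamma_k)$.
Setting $U_0(z)=\E U_1(z\gamma_1)$, we obtain a sequence as in Lemma
\ref{l.liou}, with $U_0(\e)=1$.

Hence the $U_k$ are functions on $\R^m$, related by the Euclidean heat semigroup.
They are smooth, with derivatives of at most exponential growth. Differentiating
the Gaussian kernel gives, for each $k\ge1$,
\begin{equation}\label{e.gauss}
\nabla U_0(0)=\frac{\E[\beta_kU_k(\beta_k)]}k,\qquad
\Delta U_0(0)=\frac{\E[|\beta_k|^2U_k(\beta_k)]}{k^2}-\frac mk.
\end{equation}
Cauchy--Schwarz and $k\to\infty$ give $|\nabla U_0(0)|^2\le\Delta U_0(0)$.

\emph{Step 3: convergence of the derivatives.} We have
$|\nabla_\fa u|\le\Lambda^2u/\Gamma_1$. So Lemma \ref{l.weight} and
\eqref{e.lim} give, for $i\in\cS$,
\[ \Lambda^{-1}v_i(0,x)=\E[(\mathsf T_i1)\rho_\tau]+O(\Gamma_1^{-1})
\to\partial_iU_0(0). \]
At time $\tau$, write $X_iu(\tau,\cdot)=F_i+r_i$ with
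$F_i(x')=\Lambda\E[(\mathsf T_i1)u(2\tau,x'g_\tau)]$. Two applications of Lemma
\ref{l.weight} give
\begin{gather*}
|r_i(x')|\le C\Lambda\,u(\tau,x')/\Gamma_1,\\
\big|X_iF_i(x')-\Lambda^2\E[(\mathsf T_i^21)u(2\tau,x'g_\tau)]\big|
\le C\Lambda^2u(\tau,x')/\Gamma_1.
\end{gather*}
By Corollary \ref{c.four},
\[ |P_\tau X_ir_i(x)|=|\E[\Sigma_{\tau,i}\,r_i(xg_\tau)]|\le C\Lambda^2u(0,x)/\Gamma_1. \]
Let $\Phi$ be the functional $\sum_i\mathsf T_i^21$, evaluated on the increments
of $\beta$ over $[1,2]$. Then
\[ \Lambda^{-2}\Q_\tau\Big[\frac{\Delta_\cS u}u\Big]
=\E[\Phi\rho_{2\tau}]+O(\Gamma_1^{-1})\to\E[\Delta U_1(\beta_1)]=\Delta U_0(0). \]
This proves the lower bound in the lemma.

Under the tilted measure, $\beta_R$ is a Brownian motion at time $R$ plus
$\Lambda\int_0^{R\tau}v_\cS\,ds$. Therefore
\[ \frac1R\,\E[|\beta_R|^2\rho_{R\tau}]^{1/2}\le\sqrt{\frac mR}
+\frac1\Lambda\Big(\frac1{R\tau}\int_0^{R\tau}\|v_\cS\|_s^2\,ds\Big)^{1/2}, \]
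and the last term is at most one. The upper bound now follows from \eqref{e.lim},
\eqref{e.gauss} and the choice of $R$.
\end{proof}

\subsection{The far directions}

We choose the far generators by the familiar staircase construction for a finite
family of operators. For $z\in\cZ$, define $\Omega_z$ on $\g_n$ by
$\langle\Omega_zb,b'\rangle=\langle z,[b,b']\rangle$. Put $\kappa=1+\dim\cZ$.

\begin{lem}\label{l.stair}
Suppose that the restriction of $\ad$ to $E=\g_n\ominus\g_l$ has Hilbert--Schmidt
norm at most $\eps$. Then $E$ has an orthonormal basis $e_1,e_2,\dots$ such that,
for all unit vectors $z\in\cZ$,
\begin{enumerate}
\item[(a)] $\langle z,[e_j,e_k]\rangle=0$ unless $j/\kappa\le k\le\kappa j$;
\item[(b)] the restriction of $\Omega_z$ to $\mathrm{span}\{e_k:k\ge j\}$ has
operator norm at most $\eps\sqrt{\kappa/j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{z_\alpha\}$ be an orthonormal basis of $\cZ$. The quadratic form
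$\sum_\alpha|\Omega_{z_\alpha}b|^2$ on $E$ has trace at most $\eps^2$. Let
$f_1,f_2,\dots$ be its eigenvectors in order of decreasing eigenvalue, so that
the $j$th eigenvalue is at most $\eps^2/j$. We build the basis by Gram--Schmidt.
At stage $j$ we adjoin $f_j$, after which $e_j$ is defined, and then the
projections to $E$ of the vectors $\Omega_{z_\alpha}e_j$. Vectors already in the
span are discarded. At most $\kappa j$ vectors have been chosen after stage $j$.
So for $k>\kappa j$ the vector $e_k$ is orthogonal to $\Omega_ze_j$ and to
$f_1,\dots,f_j$. The first fact and antisymmetry give (a), and the second gives
(b).
\end{proof}

The following is the main estimate of the paper.

\begin{prop}\label{p.speed}
For all $\eta,T,M_0>0$ there is $\Gamma$, independent of $n$, with the following
property. Suppose that $t\le\min(T,t_*)$, that $M(t)\sqrt t\le M_0$, and that
$|v|\le\Lambda$ on $[0,t]\times G_n$ with $\Lambda^2t\ge\Gamma$. Then
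\[ |v(0,x)|^2\le\frac1t\int_0^t\|v\|_s^2\,ds+\eta\Lambda^2. \]
\end{prop}

\begin{proof}
It suffices to treat $\eta<1/8$ and to obtain the error $8\eta\Lambda^2$. In this
proof $C$ may depend on $\eta,T,M_0$, but not on the parameter $\eps\in(0,1)$
that we now introduce. Choose $l_0$ so that $\ad$ restricted to
$\g_{l_0}^\perp$ has Hilbert--Schmidt norm at most $\eps$. Split at level
$l=\min(l_0,n)$, so that $m\le\dim\g_{l_0}$. Take the far generators from Lemma
\ref{l.stair}, indexed as there. They satisfy $\sum_{j\in\cJ}\eps_j^2\le\eps^2$.

Put $\tau=\Lambda^{-2}$ and $\sigma=\min(\eta t,\Lambda^{-1})$. By increasing
$\Gamma$ we can make both $\Lambda$ and $\sigma/\tau$ as large as we like. Lemma
\ref{l.xi}, applied from every starting time and point, gives
\begin{equation}\label{e.Xi}
|\xi|\le\Xi:=C\Lambda/\sqrt\sigma=C\Lambda^2\sqrt{\tau/\sigma}
\qquad\text{on }[0,t-2\sigma]\times G_n.
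\end{equation}
Let $I\subset[0,t-2\sigma]$ be an interval of length at most $\Lambda^{-1}$. Then
$|I|\le\sigma/\eta$, and \eqref{e.xi} gives
\begin{equation}\label{e.int}
\int_I\|\nabla\xi\|_s^2\,ds\le C\Xi^2,\qquad\int_I\|\nabla\xi\|_s\,ds\le C\Lambda.
\end{equation}
Define $\cE(s)=\Q_s[\Delta_\cS u/u+|v_\cJ|^2]$. We claim that
\begin{equation}\label{e.flux}
\cE(\tau)-\cE(s_*)\le C\sqrt\eps\,\Lambda^2+C\sqrt m\,\Xi
\qquad\text{for }\tau\le s_*\le t-3\sigma.
\end{equation}

\emph{Step 1: weights.} For $s\in[\tau,s_*]$ and $j\in\cJ$ let
\[ \varrho(s)=\min(s-\tau,s_*-s),\qquad t_j=\Big(\frac j{\eps\Lambda^2}\Big)^{2/3},
\qquad\phi_j(s)=\frac{t_j}{t_j+\varrho(s)}. \]
Each $\phi_j$ equals one at both endpoints. Since
$\Delta_\cS u/u=\Delta_\cS\ell+|v_\cS|^2$, the conservation law \eqref{e.cons}
gives
\begin{equation}\label{e.F}
\cE(\tau)-\cE(s_*)=\int_\tau^{s_*}\frac d{ds}\sum_{j\in\cJ}\phi_j^2\,\Q_s[X_j^2\ell]\,ds.
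\end{equation}
Comparison with an integral shows that
\begin{equation}\label{e.phi}
\sum_j\int(\phi_j')^2\,ds\le2\sum_{j\ge1}\min(t_j^{-1},\,t\,t_j^{-2})
\le12\,\eps\Lambda^2\sqrt t.
\end{equation}
Let $\delta(s)$ be the supremum, over unit $z\in\cZ$, of the operator norm of
$a\mapsto\sum_j\phi_j^2a_j\Omega_ze_j$, with $\delta=0$ if $\cZ=\{0\}$. We have
$\phi_j^2\le\min(1,(j/N)^{4/3})$, where $N=\eps\Lambda^2\varrho^{3/2}$. Summing
Lemma \ref{l.stair}(b) over dyadic blocks of indices gives
$\delta\le C\eps N^{-1/2}$, that is,
\begin{equation}\label{e.delta}
\Lambda\,\delta(s)\le C\sqrt\eps\,\varrho(s)^{-3/4}.
\end{equation}

\emph{Step 2: the terms of \eqref{e.second}.} With sums over $j\in\cJ$, put
\[ \mathcal G^2=\sum_j\phi_j^2|X_jv|^2,\qquad\mathcal W^2=\sum_j|w_j|^2. \]
By \eqref{e.crude}, $\|\mathcal W\|_s\le C\eps\Lambda$. Cauchy--Schwarz gives
\[ \Big|\sum_j\phi_j^2\langle X_jy,w_j\rangle\Big|\le\mathcal W\mathcal G,\qquad
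\sum_j\phi_j^2|\mathsf R_j|\le C\eps(|\nabla\xi|+\Xi). \]

Next, complete the far generators to an orthonormal basis $\{f_k\}$ of $\g_n$ by
adding $m$ vectors. Then
\[ \Big|\sum_j\phi_j^2\langle\xi,[e_j,w_j]\rangle\Big|
\le\mathcal W\Big(\sum_{j,k}\phi_j^4\langle y+\zeta,[e_j,f_k]\rangle^2\Big)^{1/2}. \]
We bound the square root by the triangle inequality. The part involving $y$ is at
most $\eps\Lambda$. The part involving $\zeta$ and the $m$ added vectors is at
most $\sqrt m\,\delta\,\Xi$. In the remaining part $j,k\in\cJ$, and
\[ \langle\zeta,[e_j,e_k]\rangle=X_jv_k-X_kv_j-\langle y,[e_j,e_k]\rangle. \]
By Lemma \ref{l.stair}(a), only pairs with $\phi_j\le\kappa^{2/3}\phi_k$
contribute. So this part is at most $C\mathcal G+\eps\Lambda$. Altogether,
\[ \Big|\sum_j\phi_j^2\langle\xi,[e_j,w_j]\rangle\Big|
\le C\mathcal W(\mathcal G+\eps\Lambda+\sqrt m\,\delta\,\Xi). \]

Finally, for $z$ in an orthonormal basis of $\cZ$, consider the matrix
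$A^z_{ij}=\phi_j^2\langle z,[e_i,e_j]\rangle$, with $i$ arbitrary and $j\in\cJ$.
It has operator norm at most $\delta$ and Hilbert--Schmidt norm at most $\eps$,
and
\[ \Big|\sum_j\phi_j^2\mathsf A_j\Big|\le|\nabla\xi|\sum_z
\big(|(A^z)^*(v-\Sigma)|+|A^z(v+\Sigma)_\cJ|\big). \]
We apply both bounds of Lemma \ref{l.score}, together with \eqref{e.delta} and
$s^{-1/2}\le C\varrho^{-3/4}$. The $\Q_s$-mean of the right side is then at most
$C\|\nabla\xi\|_s\,\vartheta(s)$, where
\[ \vartheta(s)=\min\big(\eps\Lambda,\ \sqrt{\eps M(t)}\,\varrho(s)^{-3/4}\big). \]

\emph{Step 3: integration.} Differentiating the weights in \eqref{e.F}
contributes at most $2(\sum_j(\phi_j')^2)^{1/2}\|\mathcal G\|_s$. The first term
of \eqref{e.second} contributes $-\|\mathcal G\|_s^2$, and we use it to absorb
all terms linear in $\mathcal G$. Thus the integrand in \eqref{e.F} is at most
\[ C\Big(\sum_j(\phi_j')^2+\eps^2\Lambda^2+(\sqrt m\,\Lambda\delta+\eps)\Xi
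+(\eps+\vartheta)\|\nabla\xi\|_s\Big). \]
By \eqref{e.phi} and \eqref{e.delta}, the first three terms have integral at most
$C\eps\Lambda^2+C\sqrt m\,\Xi$. For the last term we use \eqref{e.int} on the
sets $\{k\le\Lambda\varrho<k+1\}$, each of which consists of at most two
intervals. This bounds its integral by
\[ C\eps\Lambda(1+\Lambda t)+C\eps\Lambda^2
+C\Lambda\sqrt{\eps M(t)}\sum_{1\le k\le\Lambda t}\Big(\frac k\Lambda\Big)^{-3/4}
\le C\Lambda^2\big(\eps+\sqrt{\eps M(t)}\,t^{1/4}\big). \]
Since $M(t)\sqrt t\le M_0$, this proves \eqref{e.flux}.

\emph{Step 4: conclusion.} The vector $v_\cJ$ is a projection of $\xi$. So
\eqref{e.xi} and \eqref{e.int} give
$|\Q_\tau[v_\cJ]-v_\cJ(0,x)|\le C\Xi/\Lambda$, and hence
\[ |v_\cJ(0,x)|^2\le\|v_\cJ\|_\tau^2+C\Xi. \]
Now fix $\eps$ so that the first term on the right of \eqref{e.flux} is at most
$\eta\Lambda^2$. This leaves finitely many possible levels $l$. Then take
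$\Gamma$ so large that $\Lambda\ge\Gamma_1$, $\Gamma_1\tau\le\sigma$ and
$\Xi\le\Lambda^2/\Gamma_1$ for each of these levels, with $\Gamma_1$ from Lemma
\ref{l.near}. By \eqref{e.Xi} we may also arrange that the two errors involving
$\Xi$ have sum at most $\eta\Lambda^2$. The lower bound of Lemma \ref{l.near} and
\eqref{e.flux} give
\[ |v(0,x)|^2\le\cE(s)+3\eta\Lambda^2\qquad\text{for }\tau\le s\le t-3\sigma. \]
The upper bound of Lemma \ref{l.near}, applied from time $s-\tau$ and averaged
using the Markov property, gives
\[ \cE(s)\le\|v_\cJ\|_s^2
+\frac1{R\tau}\int_{s-\tau}^{s-\tau+R\tau}\|v_\cS\|_{s'}^2\,ds'+\eta\Lambda^2. \]
Integrate over $[\tau,t-3\sigma]$, which has length at least $(1-4\eta)t$. We get
\[ (1-4\eta)\,t\,|v(0,x)|^2\le\int_0^t\|v\|_s^2\,ds+4\eta\Lambda^2t, \]
and the result follows because $|v(0,x)|\le\Lambda$.
\end{proof}

\section{Quasi-invariance}

\subsection{Gaussian bounds for the score}\label{s.sub}

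\begin{prop}\label{p.sub}
For every $\eta>0$ and $T<\infty$ there is $C$ such that, for all $n$, all $a$
and all $t\le T$,
\begin{equation}\label{e.sharp}
\E e^{\langle a,\Sigma_t\rangle}\le Ce^{(1+\eta)|a|^2/2t}.
\end{equation}
Moreover, let $\omega(t)$ be the least constant such that
$\E e^{\langle a,\Sigma_t\rangle}\le e^{\omega(t)|a|^2}$ for all $n$ and $a$.
Then $\omega$ has the properties stated in Theorem \ref{t.main}(i).
\end{prop}

\begin{proof}
\emph{Step 1: a tail bound, given a bound on $M$.} Let $\eta\le1/2$ and $t\le T$,
and assume that $M(t)\sqrt t\le M_0$. Let $\Gamma$ be given by Proposition
\ref{p.speed} for $\eta^2$, $T$ and $M_0$. For $f\in\mathcal C_+$ put
\[ \Psi=\sup_{0<t_*\le t}t_*\|\nabla\log P_{t_*}f\|_\infty^2<\infty. \]
For each $t_*\le t$ we have $|v|^2\le\Lambda^2:=\Psi/(\eta t_*)$ on
$[0,(1-\eta)t_*]$. If $\Psi\ge\Gamma$, Proposition \ref{p.speed} applies on this
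interval. With \eqref{e.ent} it gives
$t_*|v(0,x)|^2\le2(1-\eta)^{-1}\osc\log f+\eta\Psi$. Take the supremum over $t_*$
and $x$. Whether or not $\Psi\ge\Gamma$, we conclude that
\begin{equation}\label{e.ham}
t\,|\nabla\log P_tf|^2\le\frac2{(1-\eta)^2}\osc\log f+\Gamma.
\end{equation}
This is an estimate of Hamilton's type \cite{Ha}. By \eqref{e.score} and bounded
convergence, it extends to measurable $f$ with $\log f$ bounded.

Let $|a|=1$ and $\lambda>0$. Write the event
$\{\langle a,\hat\Sigma_t\rangle>\lambda\}$ as $\{g_t\in A\}$, and suppose that
it has probability $e^{-q}>0$. For $f=\eta e^{-q}+1_A$ we have
$\osc\log f\le q+\log(2/\eta)$, while \eqref{e.score} gives
$\langle a,\nabla\log P_tf(\e)\rangle\ge\lambda/(1+\eta)$. So \eqref{e.ham}
implies
\begin{equation}\label{e.tail}
\mathbb P\big(\langle a,\Sigma_t\rangle>\lambda\big)\le C(\eta,T,M_0)
\exp\Big(-\frac{(1-\eta)^2}{(1+\eta)^2}\,\frac{t\lambda^2}2\Big).
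\end{equation}

\emph{Step 2: the bound on $M$.} Take $\eta=1/2$ and $T=M_0=1$. A centered random
variable with Gaussian tails has a sub-Gaussian Laplace transform. So
\eqref{e.tail}, applied at all times $s\le t$, gives a constant $M_1\ge1$,
independent of $n$, such that
\[ t\le1\ \text{ and }\ M(t)\sqrt t\le1\qquad\text{imply}\qquad M(t)\le M_1. \]
Let $t_0=(2M_1)^{-2}$ and fix $n$. Since $M(1)<\infty$, this implication gives
$M(2^{-k}t_0)\le M_1$ for some $k$. If $M(t)\le M_1$ and $2t\le t_0$, then
\eqref{e.double} gives $M(2t)\sqrt{2t}\le1$, and so $M(2t)\le M_1$. By induction
$M(t_0)\le M_1$. Hence, for every $n$ and $t$,
\[ M(t)\le M_1(1+t/t_0). \]
Thus $\omega$ is finite and $t\omega(t)$ is bounded on $(0,1]$. It is
non-increasing by \eqref{e.score}.

The hypothesis of Step 1 now holds for all $t\le T$, with $M_0$ depending only on
$T$. Using \eqref{e.tail} with a smaller value of $\eta$, we see that
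$X=\langle a,\Sigma_t\rangle$ satisfies $\E e^{tX^2/2(1+\eta)}\le C$ when
$|a|=1$. The inequality $\theta X\le(1+\eta)\theta^2/2t+tX^2/2(1+\eta)$ then
gives \eqref{e.sharp}.

\emph{Step 3: large times.} Let $\fa_1=\g_n\cap\fa$ and
$\fa_{j+1}=[\g_n,\fa_j]$. Let $\varpi_j(t)$ be the supremum of $|\tilde zP_tF|$
over all $n$, all $z\in\fa_j$ with $|z|\le1$, and all $F\in\mathcal C$ with
$|F|\le1$. Lemma \ref{l.lin}, applied after subtracting a constant, gives
$|\nabla_\fa P_1F|^2\le C(P_1F^2-(P_1F)^2)$. Hence, by telescoping,
\[ \sum_{s=0}^{N-1}\E|\nabla_\fa P_{t-s}F(xg_s)|^2\le C\qquad\text{for }N\le t. \]
We have
$\tilde zP_tF(x)=\E\langle\Ad_{g_s}^{-1}z,\nabla_\fa P_{t-s}F(xg_s)\rangle$, and
$\Ad_{g_s}^{-1}z-z\in\fa_{j+1}$. Averaging over $s=0,\dots,N-1$ and using
\eqref{e.mom}, we obtain
\[ \varpi_j(t)\le CN^{-1/2}+C_N\max_{0\le s<N}\varpi_{j+1}(t-s). \]
Since $\fa_{r+1}=\{0\}$, descending induction shows that $\varpi_1(t)\to0$. Lemma
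\ref{l.weight} at level $1$ now gives, for each fixed $\tau$ and $|F|\le1$,
\[ |\nabla P_tF|\le\varpi_1(t)+C\tau^{-1/2}+C_\tau\varpi_1(t-\tau). \]
By \eqref{e.score}, it follows that $\E|X|\to0$ as $t\to\infty$, uniformly in $n$
and $|a|=1$.

Fix $T$. By \eqref{e.sharp} and monotonicity, there is $b>0$ with
$\E e^{\theta X}\le e^{b+\theta^2/T}$ for all $t\ge T$ and all $\theta$. If
$\theta^2\ge bT$, this is at most $e^{2\theta^2/T}$. If $\theta^2\le bT$, then
\[ \E e^{\theta X}\le1+\tfrac12\theta^2\,\E\big[X^2e^{\sqrt{bT}|X|}\big]. \]
The last expectation tends to zero uniformly, because $\E|X|\to0$ and all
exponential moments are bounded. So $\limsup_{t\to\infty}\omega(t)\le2/T$, and
$T$ is arbitrary.
\end{proof}

\subsection{The Radon--Nikodym derivatives}

The remaining step is the usual passage to a Harnack inequality of Wang's type
\cite{Wa}, and from there to quasi-invariance \cite{DG09,M21}. We restore the
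index $n$.

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $t>0$ and $p>1$, and let $p'=p/(p-1)$. Suppose that
$\E e^{\langle a,\Sigma_t\rangle}\le e^{b+\alpha|a|^2}$ for all $n$ and $a$. By
Proposition \ref{p.sub} we may take $(b,\alpha)=(0,\omega(t))$, or
$(b,\alpha)=(\log C,(1+\eta)/2t)$ when $t\le T$. For $f\in\mathcal C_+$, formula
\eqref{e.score} and the entropy inequality give
\begin{equation}\label{e.rls}
\langle a,\nabla\log P_tf\rangle\le\mathrm{Ent}(f)+b+\alpha|a|^2,\qquad
\mathrm{Ent}(f):=\frac{P_t(f\log f)}{P_tf}-\log P_tf.
\end{equation}

Let $\phi\in L^2([0,1],H)$ be a control steering $\e$ to $h$. The control
$\pi_n\phi$ takes values in $\g_n\cap H$. Its endpoint $h_n$ tends to $h$, since
the endpoint is a continuous polynomial in the control \cite{St}. Let $x_s$ be
the reversed path, from $h_n$ to $\e$, and let $\psi_s$ be its control. Put
$q(s)=1+s/(p-1)$. Applying \eqref{e.rls} to $f^q$ with $a=-q\psi/q'$, we find
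\[ \frac d{ds}\,\frac{\log P_tf^q(x_s)}q
=\frac{q'}{q^2}\big(\mathrm{Ent}(f^q)-\langle a,\nabla\log P_tf^q\rangle\big)
\ge-\frac{bq'}{q^2}-\alpha(p-1)|\psi|^2. \]
Integration over $[0,1]$ gives
\[ \E f(h_n\cdot g^n_t)\le A\,\big(\E f(g^n_t)^{p'}\big)^{1/p'},\qquad
A=\exp\Big(\frac bp+\alpha(p-1)\|\phi\|_{L^2}^2\Big). \]
By approximation this holds for the restriction to $G_n$ of any bounded
continuous $f\ge0$ on $\g$. Then \eqref{e.conv} yields
\[ \int f\,d(\nu_t\circ L_h^{-1})\le A\|f\|_{L^{p'}(\nu_t)}. \]
Bounded continuous functions are dense in $L^{p'}(\nu_t)$ and determine measures.
So $\nu_t\circ L_h^{-1}$ has a density with respect to $\nu_t$, of $L^p$ norm at
most $A$. The infimum over $\phi$ gives (i) and (ii) for left translations; for
$p=1$ they are trivial. Equivalence of the measures follows by applying this to
$h^{-1}$, since $d_H(\e,h^{-1})=d_H(\e,h)$. The case of right translations
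follows because $x\cdot h=-(h^{-1}\cdot(-x))$, and $\nu_t$ inherits invariance
under $x\mapsto-x$ from the laws of the $g^n_t$.

Finally, the Lie algebra generated by $H$ is closed, because it contains a closed
subspace of finite codimension. If it is dense, then every $h\in\gc$ lies in the
finite-dimensional algebra generated by finitely many vectors of $H$. Chow's
theorem in that algebra gives $d_H(\e,h)<\infty$.
\end{proof}

\subsection{Optimality}\label{s.opt}

\begin{proof}[Proof of Proposition \ref{p.opt}]
(i) By nilpotence, the closure of $[\gc,\gc]$ is a proper subalgebra, so it does
not contain $H$. Choose $\lambda\in\gc$ orthogonal to it such that
$a=\pi_H\lambda$ has norm one. The map $\langle\lambda,\cdot\rangle$ is a
homomorphism from $G_{CM}$ to $\R$ of norm one on $H$, so
$d_H(\e,\theta a)=|\theta|$. Extend it to $\g$ as the almost sure limit of
$\langle\lambda,\Pi_k\,\cdot\rangle$ along a subsequence. Under $\nu_t$ it is
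Gaussian with mean $0$ and variance $t$. Under either translate by $\theta a$ it
is Gaussian with mean $\theta$ and variance $t$. Conditioning on this variable
does not increase the $L^p$ norm of the density, so the one-dimensional formula
gives the lower bound.

(ii) Let $\gc$ have orthonormal basis $X,Y_j,Y_j',Z_j,Z_j'$, $j\ge1$. Up to
antisymmetry, let the only non-zero brackets be
\[ [X,Y_j]=2^{-j}Z_j,\qquad[Y_j',Y_j]=2^{-j}Z_j'. \]
Take for $\g$ a suitable weighted $\ell^2$ completion, and for $H$ the closed
span of the $X,Y_j,Y_j'$. Denote the corresponding Brownian motions by
$x,y_j,y_j'$. Then $y_j(1)$ and
\[ I_j=\int_0^1x\,dy_j,\qquad I_j'=\int_0^1y_j'\,dy_j \]
are polynomials in the coordinates of $g_1$. Evaluated at $X\cdot g_1$, the same
polynomials give the same expressions with the path $x$ replaced by $x+1$.

Fix $\theta\in\mathbb N$. Given $x$, the variables $I_j\,y_j(1)\cos(\theta I_j')$
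are independent and identically distributed. Given $x$ and $y_j'$, the mean of
the $j$th is
\[ \big(\langle x,1\rangle-\theta^2\langle x,y_j'\rangle\langle1,y_j'\rangle\big)
e^{-\theta^2\|y_j'\|^2/2}, \]
with inner products in $L^2[0,1]$. Let $\mathcal K$ be the operator with kernel
$\min(s,s')$. Wiener measure weighted by $e^{-\theta^2\|y'\|^2/2}$ is
$(\cosh\theta)^{-1/2}$ times the centered Gaussian measure with covariance
$\mathcal K(1+\theta^2\mathcal K)^{-1}$. So by the law of large numbers, almost
surely,
\[ \lim_{N\to\infty}\frac{\sqrt{\cosh\theta}}N\sum_{j\le N}I_j\,y_j(1)\cos(\theta I_j')
=\langle x,(1+\theta^2\mathcal K)^{-1}1\rangle
=\int_0^1x(s)\,\frac{\cosh(\theta(1-s))}{\cosh\theta}\,ds. \]
Multiplying by $\theta$ and letting $\theta\to\infty$ recovers $x(0)$. The same
computation applies to $x+1$. We have thus found a Borel function on $\g$ which
equals $0$ almost surely under $\nu_1$, and equals $1$ almost surely under
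$\nu_1\circ L_X^{-1}$.
\end{proof}

\end{document}
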